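# Exact minimax rates in shuffled regression, unlinked regression and deconvolution at every noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a monotone regression function when the pairing of covariates and responses is lost, together with the related problem of Wasserstein deconvolution. For every sample size $n$ and noise level $\sigma\in(0,1]$, we determine the minimax $L_1$ risk up to constant factors, for both supersmooth and ordinary smooth errors. In shuffled regression the empirical risk has order $\sigma\rho(n\sigma)$, for an explicit function $\rho$; under Gaussian noise this is $\sigma/\sqrt{\log(e+n\sigma)}$. In unlinked regression and deconvolution the order is $\sigma\rho(n\sigma)+n^{-1/2}$. These results close all the gaps in the bounds of Durot and Mukherjee (2024), locate the phase transition between the two regression models, and settle their questions on ordinary smooth errors and fixed designs. We also show that the conjecture behind their sharpest lower bound is false, and we prove that bound without it.

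## 1. Introduction

Regression analysis normally starts from pairs $(X_i,Y_i)$. When data are anonymized, or collected by separate agencies, only the list of covariates and the list of responses may be available. In the model

$$Y=m_0(X)+\sigma\delta,\tag{1.1}$$

a non-decreasing $m_0$ can still be estimated if the law of the noise is known [1, 4]. In *shuffled regression* the two lists come from the same $n$ units. In *unlinked regression* they may come from different units. Both problems are tied to *deconvolution*, since the responses are noisy copies of $m_0(X)$.

For a fixed noise level, Dedecker and Michel [6] found the minimax rate of Wasserstein deconvolution under supersmooth errors. Dedecker, Fischer and Michel [5] treated ordinary smooth errors of order $\beta$; their $W_1$ bounds differ by a factor $\sqrt{\log n}$ at $\beta=1/2$. Smooth and multivariate signals are studied in [16, 17]. Rigollet and Weed [14] obtained the rate $\log\log n/\log n$ in shuffled regression with a fixed design, a bounded $m_0$ and standard Gaussian noise.

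Small-noise asymptotics in deconvolution were studied by Delaigle [7]. The closest work to ours is that of Durot and Mukherjee [8], who compared the three problems as $\sigma\to0$, under supersmooth errors and a moment constraint on $m_0$. They found a transition near $\sigma=n^{-1/2}$. For deconvolution and unlinked regression, their bounds differ by logarithmic factors around that value. For shuffled regression, their noise-dependent lower bound has order $\sigma\sqrt{\log\log n}/\log n$. It requires Gaussian noise and $\sigma$ above $n^{-1/2}$, and it does not match their upper bound. They obtain the order $\sigma/\sqrt{\log n}$ only conditionally on a conjecture.

**Our contributions.** We find the minimax rate in all three problems, for all $n$ and $\sigma$, with no logarithmic loss. Both the upper and the lower bound for shuffled regression improve on [8]. The results cover all the supersmooth errors for which [8] gives both bounds, ordinary smooth errors of every order $\beta>0$, and fixed designs. They also allow any continuous design distribution.

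The main difficulty is the lower bound for shuffled regression. The design is observed, but the least favourable functions must be chosen before it is drawn. Given the design, the responses are not i.i.d. We compare their laws directly, using the observations at which two candidate functions agree to hide those at which they differ.

Several ingredients come from earlier work:

- The integrated deconvolution kernel is that of [5, 11].
- Perturbations with localized Fourier transform, and averaging over a hypercube, follow [6, 9].
- Bounding total variation in a commutative convolution algebra goes back to Le Cam [13]; see also Roos [15].
- Extracting a common component from independent observations is the "blanket" or "clone" device of differential privacy [2, 10].

Han and Niles-Weed [12] give related comparisons between shuffled and i.i.d. samples.

**Organization of the paper.** Sections 2, 3 and 4 treat deconvolution, unlinked regression and shuffled regression. Section 5 disproves the conjecture of [8], and Section 6 concludes. The main results are proved in Appendix A and the lemmas in Appendix B.

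## 2. Deconvolution at every noise level

Fix $a,M>0$. Put $p=a+2$ and $\langle x\rangle=1+|x|$. The error $\delta$ is centered, has variance one, and satisfies $E|\delta|^{2+\eta}<\infty$ for some $\eta\in(0,1]$. Its density $f$ and characteristic function $\phi$ are known, as is $\sigma\in(0,1]$. Any other bounded range of $\sigma$ reduces to this one by rescaling.

Throughout, $c$ and $C$ are positive constants that depend only on $a$, $M$ and $f$, and $\asymp$ means equality up to such constants. One of the following two assumptions is always in force, for some $\beta>0$.

**Assumption 2.1 (supersmooth errors).** For all $t$,
$$C^{-1}\exp(-C|t|^\beta)\le|\phi(t)|\le C\exp(-|t|^\beta/C).$$

**Assumption 2.2 (ordinary smooth errors).** Let $\ell=\lceil a/2\rceil+4$. The function $\phi$ is $\ell$ times continuously differentiable, and for all $t$,
$$|\phi(t)|\ge C^{-1}\langle t\rangle^{-\beta},\qquad|\phi^{(k)}(t)|\le C\langle t\rangle^{-\beta}\quad(0\le k\le\ell).$$
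If $\beta\ge1/2$, then $f$ is bounded away from zero on some interval. If $\beta=1/2$, then also $\int|f(x+h)-f(x)|\,dx\le C|h|^\alpha$ for some $\alpha>0$.

Assumption 2.1 is implied by Assumptions 2.3 and 2.5 of [8], and it does not require symmetry. Assumption 2.2 involves more derivatives than the conditions of [5]. It holds for the Laplace law and for standardized Gamma laws of every shape.

All our rates are expressed through the function $\rho$ of Table 1.

| Errors | $\rho(N)$ | Threshold $\sigma_n^*$ |
|---|---|---|
| supersmooth | $(\log(e+N))^{-1/\beta}$ | $n^{-1/2}(\log n)^{1/\beta}$ |
| ordinary smooth, $\beta>1/2$ | $(1+N)^{-1/(2\beta+1)}$ | $n^{-1/2+1/(4\beta)}$ |
| ordinary smooth, $\beta=1/2$ | $(\log(e+N)/(1+N))^{1/2}$ | $1/\log n$ |
| ordinary smooth, $\beta<1/2$ | $(1+N)^{-1/2}$ | $1$ |

*Table 1. The rate function, and the threshold of Corollary 4.3.*

Let $\mathcal D(M,a)$ be the set of distributions on $\mathbb R$ whose $p$-th absolute moment is at most $M$. We observe $Y_i=Z_i+\sigma\delta_i$ for $i\le n$, where the $Z_i$ are i.i.d. with law $\mu_Z$ and independent of the errors. The minimax risk is
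$$\mathcal R_D=\inf_{\hat\mu}\sup_{\mu_Z\in\mathcal D(M,a)}E\,W_1(\hat\mu,\mu_Z).$$

**Theorem 2.3.** *For all $n\ge1$ and $\sigma\in(0,1]$,*
$$\mathcal R_D\asymp\sigma\rho(n\sigma)+n^{-1/2}.$$

For supersmooth errors this is of order $\sigma(\log(en))^{-1/\beta}+n^{-1/2}$. Thus the lower bound in [8, Theorem 2.4] is sharp for every $\sigma$, and the logarithmic losses in [8, Theorem 2.6] can be removed. For ordinary smooth errors with $\beta=1/2$ and $\sigma=1$, the rate is $\sqrt{\log n/n}$. The logarithm in [5, Theorem 3.1] is therefore necessary, for instance under centered $\chi_1^2$ noise.

## 3. Unlinked regression at every noise level

Let $X\in[0,1]$ have an unknown continuous distribution $\mu_X$, and let $\delta$ be independent of $X$. Let $\mathcal M(M,a)$ be the set of non-decreasing left-continuous functions $m$ with $\int|m|^p\,d\mu_X\le M$. As for quantile functions, infinite values are allowed on a $\mu_X$-null set.

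We observe $n$ i.i.d. copies of $X$ and $n$ i.i.d. copies of $Y$ from (1.1). Let $\Pi(m,n)$ be the set of all joint laws of the two samples when $m_0=m$. Write $\hat\mu_X$ for the empirical distribution of the covariates. For $\mu\in\{\mu_X,\hat\mu_X\}$, put
$$\mathcal R_U(\mu)=\inf_{\hat m}\sup_{m\in\mathcal M(M,a)}\sup_{\pi\in\Pi(m,n)}E_\pi\int|\hat m-m|\,d\mu .$$

**Theorem 3.1.** *For all $n\ge1$, $\sigma\in(0,1]$ and $\mu\in\{\mu_X,\hat\mu_X\}$,*
$$\mathcal R_U(\mu)\asymp\sigma\rho(n\sigma)+n^{-1/2}.$$

Here and in Section 4, the upper bounds are attained by explicit monotone estimators that do not use $\mu_X$ or $M$. The lower bounds hold for all estimators, even those that know $\mu_X$. The bounds on the design density required in [8] are not needed.

## 4. Shuffled regression at every noise level

Now the pairs $(X_i,Y_i)$ are i.i.d. from (1.1). We observe the covariates and a uniformly random permutation of the responses. For $\mu\in\{\mu_X,\hat\mu_X\}$, put
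$$\mathcal R_S(\mu)=\inf_{\hat m}\sup_{m\in\mathcal M(M,a)}E_m\int|\hat m-m|\,d\mu .$$

With a fixed design of distinct points, the parameter is a vector $z_1\le\dots\le z_n$ with $n^{-1}\sum_i|z_i|^p\le M$. We observe a uniformly random permutation of the $z_i+\sigma\delta_i$. Let $\mathcal R_F$ be the minimax risk for the loss $n^{-1}\sum_i|\hat z_i-z_i|$.

**Theorem 4.1.** *For all $n\ge1$ and $\sigma\in(0,1]$,*
$$\max\{\mathcal R_S(\hat\mu_X),\mathcal R_F\}\le C\sigma\rho(n\sigma),\qquad\mathcal R_S(\mu_X)\le C\Big(\sigma\rho(n\sigma)+n^{-\frac{a+1}{a+2}}\Big).$$

For example, take Gaussian noise and $\sigma=n^{-\gamma}$ with $1/2\le\gamma<1$. The empirical risk is then at most $C_\gamma\,\sigma/\sqrt{\log n}$, whereas [8, Theorem 4.1] gives $C\sigma$. Our main result is that Theorem 4.1 cannot be improved.

**Theorem 4.2.** *For all $n\ge1$ and $\sigma\in(0,1]$,*
$$\min\{\mathcal R_S(\hat\mu_X),\mathcal R_F\}\ge c\,\sigma\rho(n\sigma),\qquad\mathcal R_S(\mu_X)\ge c\Big(\sigma\rho(n\sigma)+n^{-\frac{a+1}{a+2}}\Big).$$

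Theorem 4.2 strengthens Theorems 4.2 and 4.3 of [8], and it contains the conclusion of their conditional Theorem 4.5. There is no conflict with the faster rate of [14], which concerns bounded functions.

The theorems reveal two transitions. The first is at $\sigma\asymp1/n$. Sorting the responses has worst-case empirical risk of order $\sigma$, so it is rate optimal exactly when $n\sigma$ stays bounded. The second transition separates the two regression models.

**Corollary 4.3.** *Let $\sigma=\sigma_n\in(0,1]$, let $\mu\in\{\mu_X,\hat\mu_X\}$, and let $\sigma_n^*$ be as in Table 1. Then $\mathcal R_S(\mu)/\mathcal R_U(\mu)\to0$ if and only if $\sigma_n/\sigma_n^*\to0$. The two risks have the same order if and only if $\liminf\sigma_n/\sigma_n^*>0$.*

The threshold is $\sqrt{\log n/n}$ for Gaussian noise and $n^{-3/8}$ for Laplace noise.

## 5. The conjecture of Durot and Mukherjee

Let $(n_1,\dots,n_n)$ be multinomial with $n$ trials and equal cell probabilities. Conjecture 4.4 of [8] asserts that for every $C>0$ there is $c>0$ such that
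$$\liminf_{n\to\infty}E\prod_{j:\,n_j>0}\big(1-Cn^{-c/n_j}\big)^2>0.$$

**Proposition 5.1.** *For $C=1$ and every $c>0$, this expectation tends to zero.*

*Proof.* Fix an integer $k\ge2c$ and let $T_n=\#\{j:n_j=k\}$. Then $ET_n/n\to e^{-1}/k!$. Moving one trial changes $T_n$ by at most $2$, so $\operatorname{Var}T_n=O(n)$ by the Efron–Stein inequality. All factors lie in $[0,1]$. The product is therefore at most $\exp(-2T_nn^{-1/2})$, which is bounded and tends to zero in probability. ∎

The failure is caused by cells with more than $c$ points. For the value $c=20$ used in [8], such cells are far too rare to appear in a simulation.

## 6. Conclusion and future work

For the empirical loss, knowing that the two lists come from the same units removes exactly the sampling term $n^{-1/2}$ from the minimax rate. What remains depends on $n$ only through $n\sigma$, the number of signal values within one noise width.

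Equal rates do not imply equivalent experiments. Appendix A.6 constructs functions $m_0$ and $m_1=m_0+\epsilon n^{-1/2}$ whose laws, for independent samples, are within total variation distance $1/2$. In the shuffled model, the statistic $n^{-1}\sum_i(Y_i-m_0(X_i))$ is observable and has standard deviation $\sigma n^{-1/2}$. It separates $m_0$ from $m_1$ whenever $\sigma\to0$. So under vanishing noise these two experiments are not asymptotically equivalent in the sense of Le Cam, a question raised in [8].

We have not treated sharp constants, an unknown noise level, losses other than $L_1$, or multivariate signals.

## Appendix A. Proof of the main results

### A.1. Notation and basic facts

Put $N=n\sigma$ and $g^*(t)=\int e^{itx}g(x)\,dx$. Fix a real even Schwartz function $K$ with $K^*(0)=1$ and $K^*$ supported in $[-1,1]$.

On the line, $W_1$ equals the $L_1$ distance between distribution functions, and also that between quantile functions [3, Theorems 2.9 and 2.10]. Hence, if $\hat\mu_Z$ is the empirical law of $n$ draws from $\mu_Z\in\mathcal D(M,a)$, with distribution function $F$, Markov's inequality gives
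$$EW_1(\hat\mu_Z,\mu_Z)\le n^{-1/2}\int\sqrt{F(1-F)}\le Cn^{-1/2}.\tag{A.1}$$

For measurable $g,g'$, Fubini's theorem gives
$$\int|g-g'|\,d\mu=\int_{\mathbb R}\mu\big(\{g\le t\}\,\triangle\,\{g'\le t\}\big)\,dt.\tag{A.2}$$

If $\nu$ is binomial with parameters $k$ and $\gamma$, then
$$E(1+\nu)^{-1}\le\frac1{(k+1)\gamma}.\tag{A.3}$$

We also use Le Cam's two-point inequality. If two non-negative losses always sum to at least $d$, then their expectations under $P$ and $P'$ respectively sum to at least $d\,(1-\mathrm{TV}(P,P'))$.

Let $F_X$ be the distribution function of $X$. In lower bounds we may take $X$ uniform on $[0,1]$. The general case follows by writing $X_i=F_X^{-1}(U_i)$ with $U_i$ uniform and replacing $m$ by $m\circ F_X$, which preserves both losses.

### A.2. Proof of Theorem 4.1

**Proposition A.1.** *There are symmetric statistics $\hat z_1\le\dots\le\hat z_n$ of $Y_1,\dots,Y_n$ with the following property. If $Y_i=z_i+\sigma\delta_i$ for fixed $z_1\le\dots\le z_n$, then*
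$$E\,\frac1n\sum_i|\hat z_i-z_i|\le C\sigma\rho(N)\Big(1+\frac1n\sum_iz_i^2\Big)^{1/2}.$$

*Proof.* If $N$ is below a large constant, take $\hat z_i=Y_{(i)}$. Sorting contracts the $\ell_1$ distance, so the risk is at most $\sigma$.

Otherwise let $b\in(0,1]$ and $r=1/\phi$. Define a real function $\tilde K$ by $\tilde K^*(t)=K^*(bt)r(t)$. This transform is $C^2$ with compact support, so $\tilde K(x)=O(x^{-2})$. Put
$$\Lambda(x)=\int_{-\infty}^x\tilde K,\qquad\tilde F(t)=\frac1n\sum_i\Lambda\Big(\frac{t-Y_i}\sigma\Big).$$
Let $F_z$ be the empirical distribution function of the $z_i$. Since $E\Lambda(x-\delta)=\int_{-\infty}^{x/b}K$, the bias satisfies $\int|E\tilde F-F_z|\le C\sigma b$.

For the variance, let $R=\Lambda-1_{[0,\infty)}$. Then $R\in L_2$ and $R^*(t)=i(\tilde K^*(t)-1)/t$. On $[-1,1]$, the first two derivatives of $\tilde K^*$ are bounded uniformly in $b$, so $R^*$ and its derivative are bounded there. Plancherel's identity gives
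$$\int\langle x\rangle^2R(x)^2dx\le CJ(b),\qquad J(b)=1+\int_1^{1/b}\frac{|r(t)|^2+|r'(t)|^2}{t^2}\,dt.$$
Next,
$$V(x):=\operatorname{Var}\Lambda(x-\delta)\le2ER(x-\delta)^2+2P(|\delta|\ge|x|).$$
As $E|\delta|^{2+\eta}<\infty$, it follows that $\int\langle x\rangle^{1+\eta}V(x)\,dx\le CJ(b)$. By Cauchy–Schwarz and $\sigma\le1$,
$$\Big(\int\sqrt{\operatorname{Var}\tilde F(t)}\,dt\Big)^2\le\frac C{n^2}\sum_i\int\langle t\rangle^{1+\eta}V\Big(\frac{t-z_i}\sigma\Big)dt\le\frac{C\sigma J(b)}{n}\cdot\frac1n\sum_i\langle z_i\rangle^2.$$
Therefore
$$E\int|\tilde F-F_z|\le C\sigma\Big(b+\sqrt{J(b)/N}\Big)\Big(1+\frac1n\sum_iz_i^2\Big)^{1/2}.\tag{A.4}$$

Recall that $r'=-\phi'/\phi^2$. Under Assumption 2.1, $J(b)\le C\exp(Cb^{-\beta})$. We take $b=(c\log N)^{-1/\beta}$ with $c$ small, so that $J(b)\le C\sqrt N$.

Under Assumption 2.2, $|r|+|r'|\le C\langle t\rangle^\beta$. So $J(b)$ is at most a constant times $b^{1-2\beta}$, $\log(e/b)$ or $1$, according as $\beta>1/2$, $\beta=1/2$ or $\beta<1/2$. We take $b=N^{-1/(2\beta+1)}$ in the first case and $b=N^{-1/2}$ in the other two. In every case $b+\sqrt{J(b)/N}\le C\rho(N)$.

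Finally, with $\tau_i=(i-\frac12)/n$, define
$$\hat z_i=\int_0^\infty1\{\tilde F(t)<\tau_i\}\,dt-\int_{-\infty}^01\{\tilde F(t)\ge\tau_i\}\,dt.$$
These numbers are finite and non-decreasing in $i$. The same formula applied to $F_z$ returns $z_i$. Since $nF_z(t)$ is an integer, at most $2n|\tilde F(t)-F_z(t)|$ of the $\tau_i$ lie between $\tilde F(t)$ and $F_z(t)$. Hence $n^{-1}\sum_i|\hat z_i-z_i|\le2\int|\tilde F-F_z|$, and (A.4) completes the proof. ∎

Let $\hat m$ be the left-continuous step function with $\hat m(X_{(i)})=\hat z_i$ whose only possible jumps are at $X_{(1)},\dots,X_{(n-1)}$. Its empirical loss is
$$\Delta=\frac1n\sum_i|\hat z_i-m(X_{(i)})|.$$
Let $\hat m^T$ be $\hat m$ truncated to $[-T,T]$, where $T=n^{1/p}$.

**Lemma A.2.** *Let $m\in\mathcal M(M,a)$. Whatever the joint law of $\hat z$ and the i.i.d. design,*
$$E\int|\hat m^T-m|\,d\mu_X\le2E\Delta+(32+M)\,n^{-1+1/p}.$$

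Proposition A.1 bounds $\mathcal R_F$. Applied conditionally on the design, and followed by Jensen's inequality, it gives $E\Delta\le C\sigma\rho(N)$ in the shuffled model. Lemma A.2 then bounds the population risk. This proves Theorem 4.1. ∎

### A.3. Comparison of shuffled samples

For $G\in L_1(\mathbb R^k)$ and $G'\in L_1(\mathbb R^{k'})$, let $G\odot G'$ be the average of $G\otimes G'$ over all permutations of its $k+k'$ arguments. Write $\|\cdot\|$ for the $L_1$ norm. The product $\odot$ is bilinear, commutative and associative, and
$$\|G\odot G'\|\le\|G\|\,\|G'\|.$$
In particular, discarding factors that are probability densities cannot decrease a norm. Independent observations with densities $g_1,\dots,g_k$, once shuffled, have joint density $\bigodot_ig_i$.

**Lemma A.3.** *Let $w,g_1,\dots,g_k$ be densities with $g_i\ge\gamma w$ for some $\gamma\in(0,1]$. Let $v\in L_1$ have integral zero and vanish where $w$ vanishes. Then*
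$$\|v\odot g_1\odot\dots\odot g_k\|^2\le\frac1{\gamma(k+1)}\int\frac{v^2}w.$$

**Lemma A.4.** *Let $w$ and $g_i,g_i'$, $i\le k$, be densities, and put $d_i=g_i'-g_i$. Let $B,B'$ be $\odot$-products of densities. Then*
$$\Big\|w\odot B\odot B'\odot\Big(\bigodot_ig_i'-\bigodot_ig_i\Big)\Big\|\le\Big\|B\odot\sum_id_i\Big\|+\sum_i\|B\odot d_i\|\max_{g\in\{g_i,g_i'\}}\|B'\odot(w-g)\|.$$

The first term on the right preserves cancellations among the $d_i$. The second is a sum of products of two small quantities.

Put
$$q=a+4,\qquad c_0=\min(1/2,\,M/250),\qquad c_*=2^{-q-2}c_0.$$
For $b>0$ and $j\in\mathbb Z$, write $f_j=f(\cdot-bj)$. Since translation is continuous in $L_1$, we can fix a small constant $b_0\in(0,1]$ such that $\int\min(f_0,f_1)\ge1/2$ whenever $b\le b_0$.

A *blanket* is a random product $B=\bigodot_jf_j^{\odot\nu_j}$ of the following form. We are given disjoint subintervals of $[0,1]$, indexed by $j\in\mathbb Z$, the $j$-th of length at least $c_*\sigma b\langle bj\rangle^{-q}$. Then $\nu_j$ is the number of points in the $j$-th interval, from an i.i.d. uniform sample of size $n$ or $n-1$.

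**Lemma A.5.** *If $b_0$ is small enough and $b\le b_0$, every blanket satisfies the following.*

*(i) For all $j$, $\ E\|B\odot(f_j-f_{j+1})\|^2\le C\langle j\rangle^q/(Nb)$.*

*(ii) If $f$ is bounded away from zero on an interval, then for every $v\in L_1$ with integral zero,*
$$E\|B\odot v\|\le CN^{-1/2}\|\langle\cdot\rangle^\ell v\|_2 .$$

### A.4. A general lower bound

For a real sequence $\Psi=(\Psi_j)_{j\in\mathbb Z}$, put
$$A(\Psi)=\sum_j\langle j\rangle^{q+2}|\Psi_j|,\qquad v_\Psi=\sum_j\Psi_j(f_j-f_{j+1}).$$

**Proposition A.6.** *There is a constant $\epsilon_0>0$ with the following property. Suppose that $b\le b_0$ and*
$$\Psi_0\ge1,\qquad A(\Psi)\le\epsilon_0Nb,\qquad E\|B\odot v_\Psi\|\le\epsilon_0\ \text{ for every blanket }B.\tag{A.5}$$
*Then $\mathcal R_S(\hat\mu_X)$, $\mathcal R_S(\mu_X)$ and $\mathcal R_F$ are all at least $\Psi_0/(4n)$.*

*Proof.* **Step 1: a finite family.** Put $h=\sigma b$. Let $\omega_j=c_0h\langle hj\rangle^{-q}$ for $j\ne0$, and $\omega_0=1-\sum_{j\ne0}\omega_j$. Then $\omega_0\ge1/2\ge c_0h$. Let $u_j=\sum_{i\le j}\omega_i$, and call $(u_{j-1},u_j]$ *cell $j$*.

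Let $\mathcal S=\{0,\dots,\lfloor1/h\rfloor\}$. For $\theta\in\{0,1\}^{\mathcal S}$, put
$$u_j(\theta)=u_j+\frac1n\sum_{s\in\mathcal S}\theta_s\Psi_{j-s}.$$
For $s\in\mathcal S$ we have $\langle hj\rangle\le2\langle j-s\rangle$. So, if $\epsilon_0\le4^{-q}c_0/8$,
$$|u_j(\theta)-u_j|\le2^qn^{-1}A(\Psi)\langle hj\rangle^{-q}\le\tfrac18\min(\omega_j,\omega_{j+1}).\tag{A.6}$$
We can therefore define a non-decreasing left-continuous function by
$$m_\theta=hj\quad\text{on }(u_{j-1}(\theta),u_j(\theta)].$$
By (A.6) and $q=p+2$,
$$\int_0^1\sup_\theta|m_\theta|^p\le\tfrac54\sum_{j\ne0}\omega_j|hj|^p\le\tfrac52c_0\le M/100.$$
Thus every $m_\theta$ lies in $\mathcal M(M,a)$. By Markov's inequality, the event
$$\Omega=\Big\{\frac1n\sum_i\sup_\theta|m_\theta(X_i)|^p\le M\Big\}$$
has probability at least $99/100$.

Split the middle three quarters of cell $j$ into three intervals of length $\omega_j/4$, which we call its *cores*. By (A.6), $m_\theta=hj$ on these cores for every $\theta$.

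**Step 2: neighbouring hypotheses.** Fix $s\in\mathcal S$. Let $\theta,\theta'$ differ only in that $\theta_s=0$ and $\theta_s'=1$. Subtract $hs$ from the responses and divide by $\sigma$. A covariate at which the regression function equals $h(s+j)$ then yields a response with density $f_j$. Let $P$ and $P'$ be the conditional densities of the shuffled responses given the design, under $\theta$ and $\theta'$.

The points in the first cores of the cells $s+j$, $j\in\mathbb Z$, contribute a common factor $B$ to $P$ and $P'$. The points in the second cores contribute a common factor $B'$. Both factors are blankets, because $\langle h(s+j)\rangle\le2\langle bj\rangle$.

Put $\lambda=Nb$. Except with probability $(1-c_*h)^n\le C/\lambda$, the third core of cell $s$ contains a point, which contributes a further common factor $f_0$.

Let $I_j$ be the left-open, right-closed interval with endpoints $u_{s+j}(\theta)$ and $u_{s+j}(\theta')$. It has length $|\Psi_j|/n$. These intervals are disjoint and meet no core, and $m_\theta=m_{\theta'}$ outside their union. For a point in $I_j$, passing from $\theta$ to $\theta'$ replaces $f_{j+1}$ by $f_j$ if $\Psi_j>0$, and does the reverse if $\Psi_j<0$. Set
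$$D_j=\operatorname{sign}(\Psi_j)\,\#\{i:X_i\in I_j\}.$$
Then $ED_j=\Psi_j$ and $\operatorname{Var}D_j\le|\Psi_j|$. The changes in the individual densities sum to
$$\sum_jD_j(f_j-f_{j+1})=v_\Psi+\sum_j(D_j-\Psi_j)(f_j-f_{j+1}).$$

Write $\zeta_j=\|B\odot(f_j-f_{j+1})\|$ and $\zeta_j'=\|B'\odot(f_j-f_{j+1})\|$. By telescoping, both $\|B'\odot(f_0-f_j)\|$ and $\|B'\odot(f_0-f_{j+1})\|$ are at most $\sum_{|k|\le|j|}\zeta_k'$. When the extra factor $f_0$ is present, we apply Lemma A.4 with $w=f_0$ and discard all other common factors. This gives
$$\|P'-P\|\le\|B\odot v_\Psi\|+\sum_j|D_j-\Psi_j|\,\zeta_j+\sum_j|D_j|\,\zeta_j\sum_{|k|\le|j|}\zeta_k'.\tag{A.7}$$

The first term has expectation at most $\epsilon_0$. By Lemma A.5(i) and two applications of Cauchy–Schwarz, the second has expectation at most
$$C\lambda^{-1/2}\sum_j\langle j\rangle^{q/2}|\Psi_j|^{1/2}\le C\sqrt{A(\Psi)/\lambda}.$$

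For the third term, exchangeability of the design gives
$$E\big[|D_j|\zeta_j\zeta_k'\big]=|\Psi_j|\,E\big[\zeta_j\zeta_k'\mid X_1\in I_j\big].$$
Given $X_1\in I_j$, the products $B$ and $B'$ are blankets built from the other $n-1$ points. By Lemma A.5(i) and Cauchy–Schwarz, the third term therefore has expectation at most
$$C\lambda^{-1}\sum_j\langle j\rangle^{q+1}|\Psi_j|\le CA(\Psi)/\lambda.$$

Finally, $1/\lambda\le A(\Psi)/\lambda\le\epsilon_0$, which also controls the event that the factor $f_0$ is absent. For $\epsilon_0$ small enough, we conclude that
$$E\,\mathrm{TV}(P,P')\le C\sqrt{\epsilon_0}\le1/100.\tag{A.8}$$

**Step 3: averaging.** Let $\hat m$ be any estimator, and let $\mu\in\{\mu_X,\hat\mu_X\}$. For $t\in[hs,h(s+1))$, the sets $\{m_\theta\le t\}$ and $\{m_{\theta'}\le t\}$ differ by $I_0$. So the integrands in (A.2), for the losses of $\hat m$ at $m_\theta$ and at $m_{\theta'}$, sum to at least $\mu(I_0)$.

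The variable $\mu(I_0)$ has mean $\Psi_0/n$. Since $\Psi_0\ge1$, its second moment is at most $2(\Psi_0/n)^2$. By Cauchy–Schwarz and (A.8),
$$E\big[1_\Omega\,\mu(I_0)(1-\mathrm{TV}(P,P'))\big]\ge\frac{\Psi_0}n\Big(1-\frac{2\sqrt2}{10}\Big)\ge\frac{\Psi_0}{2n}.$$
Apply the two-point inequality conditionally on the design, average over the other coordinates of $\theta$, and integrate over $t$. Since $|\mathcal S|h\ge1$,
$$2^{-|\mathcal S|}\sum_\theta E_{m_\theta}\Big[1_\Omega\int|\hat m-m_\theta|\,d\mu\Big]\ge|\mathcal S|\,h\,\frac{\Psi_0}{4n}\ge\frac{\Psi_0}{4n}.\tag{A.9}$$
This bounds both random-design risks.

A fixed-design estimator $\hat z$ defines an estimator through $\hat m(X_{(i)})=\hat z_i$. On $\Omega$, every vector $(m_\theta(X_{(i)}))_i$ belongs to the fixed-design class. So (A.9), with $\mu=\hat\mu_X$, also bounds the maximal risk of $\hat z$. ∎

### A.5. Proof of Theorem 4.2

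We first suppose that $N\ge N_0$, where $N_0\ge1$ is a large constant, and we verify (A.5). Below, $\epsilon>0$ is a small constant chosen before $N_0$.

Fix a real even Schwartz function $H$ with $H(0)=1$ and $H^*$ supported in $\{1/2\le|\omega|\le1\}$. Poisson summation gives, for integers $l\ge0$,
$$\sum_jH(2^{-l}j)e^{ij\omega}=2^lH^*(2^l\omega),\qquad|\omega|\le\pi.\tag{A.10}$$
For any $\Psi$ with $A(\Psi)<\infty$,
$$v_\Psi^*(t)=Q(bt)\phi(t),\qquad Q(\omega)=(1-e^{i\omega})\sum_j\Psi_je^{ij\omega}.$$
We will also use Plancherel's identity in the form
$$\|\langle\cdot\rangle^\ell v\|_2\le C\big(\|v^*\|_2+\|(v^*)^{(\ell)}\|_2\big).$$

**Supersmooth errors.** Take $b=c(\log N)^{-1/\beta}$ and $\Psi_j=\epsilon NbH(j)$. The first two conditions in (A.5) hold. By (A.10), $Q$ vanishes on $[-1/2,1/2]$, and $|Q|\le CN$. For $c$ small,
$$\|v_\Psi\|_\infty\le CN\int_{|t|\ge1/(2b)}|\phi(t)|\,dt\le CN^{-3}.$$
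Also $\int|y|\,|v_\Psi(y)|\,dy\le CA(\Psi)\le CN$. Splitting the integral at $|y|=N^2$ gives
$$\|B\odot v_\Psi\|\le\|v_\Psi\|\le C/N.$$
So (A.5) holds, and $\Psi_0/n=\epsilon\sigma b\ge c\sigma\rho(N)$.

**Ordinary smooth errors, $\beta>1/2$.** Take $\Psi_j=\epsilon NbH(j)$ again, now with $b=N^{-1/(2\beta+1)}$. The function $t\mapsto Q(bt)$ and its first $\ell$ derivatives are bounded by $C\epsilon Nb$, and they vanish for $|t|<1/(2b)$. Hence
$$\|\langle\cdot\rangle^\ell v_\Psi\|_2^2\le C(\epsilon Nb)^2\int_{1/(2b)}^\infty t^{-2\beta}\,dt\le C\epsilon^2N^2b^{2\beta+1}=C\epsilon^2N.$$
Lemma A.5(ii) gives $E\|B\odot v_\Psi\|\le C\epsilon$. So (A.5) holds, and $\Psi_0/n=\epsilon\sigma b\ge c\sigma\rho(N)$.

**Ordinary smooth errors, $\beta<1/2$.** Take $b=b_0$, $\Psi_0=\epsilon\sqrt N$, and $\Psi_j=0$ for $j\ne0$. Lemma A.5(i) gives $E\|B\odot v_\Psi\|\le C\epsilon$. So (A.5) holds, and $\Psi_0/n=\epsilon\sigma N^{-1/2}$.

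**Ordinary smooth errors, $\beta=1/2$.** Take $L=\lfloor(\log_2N)/(4q+16)\rfloor$, $b=2^{-L}$ and
$$\Psi_j=\epsilon\sqrt{N/L}\,\sum_{l=0}^{L-1}H(2^{-l}j).$$
Then $\Psi_0=\epsilon\sqrt{NL}$, and
$$A(\Psi)\le C\sqrt N\,b^{-q-3}\le CN^{3/4}b.$$
So the first two conditions in (A.5) hold.

The functions $(1-e^{i\omega})2^lH^*(2^l\omega)$, $l<L$, have supports with disjoint interiors. For $k\le\ell$, their $k$-th derivatives are bounded by $C2^{lk}\le Cb^{-k}$. By (A.10), the function $t\mapsto Q(bt)$ and its first $\ell$ derivatives are therefore bounded by $C\epsilon\sqrt{N/L}$ on $\mathbb R$.

Let $\tau=N^{-2/\alpha}$ and $K_\tau=\tau^{-1}K(\cdot/\tau)$. The function $v_\Psi*K_\tau$ has integral zero, and
$$\|\langle\cdot\rangle^\ell(v_\Psi*K_\tau)\|_2^2\le\frac{C\epsilon^2N}L\int_0^{1/\tau}\frac{dt}{1+t}\le C\epsilon^2N.$$
The remainder satisfies
$$\|v_\Psi-v_\Psi*K_\tau\|\le2A(\Psi)\,\|f-f*K_\tau\|\le CN\tau^\alpha=C/N.$$
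Lemma A.5(ii) now gives $E\|B\odot v_\Psi\|\le C\epsilon+C/N$. So (A.5) holds, and $\Psi_0/n\ge c\sigma\sqrt{\log N/N}$.

In all four cases, Proposition A.6 bounds the three risks below by $c\sigma\rho(N)$.

**The range $N\le N_0$.** Put $c_1=M^{1/p}/2$. Choose $0<c_2\le c_1/N_0$ so small that $\mathrm{TV}(f,f(\cdot-c_2))\le1/4$. For $\theta\in\{0,1\}^n$, let
$$m_\theta=c_1k/n+c_2\sigma\theta_k\quad\text{on }I^k=((k-1)/n,\,k/n].$$
These functions are non-decreasing and bounded by $M^{1/p}$.

Let $n_k$ be the number of covariates in $I^k$. Given the design, flipping $\theta_k$ changes the law of the data by at most $n_k/4$ in total variation. The two losses on $I^k$ sum to at least $c_2\sigma\mu(I^k)$. Since $En_k=1$ and $En_k^2\le2$, both choices of $\mu$ satisfy
$$E\big[\mu(I^k)(1-n_k/4)\big]\ge\frac1{2n}.$$
Averaging as in Step 3 bounds all three risks below by $c_2\sigma/4\ge c\sigma\rho(N)$.

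**The additional population term.** Compare $m=0$ with $m'=(2Mn)^{1/p}\,1_{(1-1/(2n),\,1]}$. Both lie in $\mathcal M(M,a)$, and their $L_1(\mu_X)$ distance is at least $cn^{-1+1/p}$. With probability at least $1/2$ they agree at every covariate. The two-point inequality gives $\mathcal R_S(\mu_X)\ge cn^{-1+1/p}$, which completes the proof. ∎

### A.6. Proof of Theorems 2.3 and 3.1

**Upper bounds.** In deconvolution, let $\hat\mu$ be the empirical law of the $\hat z_i$. Proposition A.1, applied conditionally on the $Z_i$, and (A.1) give
$$EW_1(\hat\mu,\mu_Z)\le C\big(\sigma\rho(N)+n^{-1/2}\big).$$

In unlinked regression, the responses form a deconvolution sample whose signal law is the law $\mu_m$ of $m(X)$. Let $\hat\mu_m$ be the empirical law of the $m(X_i)$. Then
$$\Delta=W_1(\hat\mu,\hat\mu_m)\le W_1(\hat\mu,\mu_m)+W_1(\mu_m,\hat\mu_m).$$
Each term on the right depends on only one sample. So $E_\pi\Delta\le C(\sigma\rho(N)+n^{-1/2})$ for every $\pi\in\Pi(m,n)$. Lemma A.2 gives the same bound for the population risk, because $p>2$.

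**Lower bounds.** The law of the shuffled data belongs to $\Pi(m,n)$, so $\mathcal R_U(\mu)\ge\mathcal R_S(\mu)$. With a uniform design, the quantile function of any deconvolution estimator $\hat\mu$ estimates $m$ with loss $W_1(\hat\mu,\mu_m)$. So $\mathcal R_D\ge\mathcal R_S(\mu_X)$. Theorem 4.2 thus supplies the term $\sigma\rho(N)$ in both problems.

For the term $n^{-1/2}$, take a density with a Lipschitz square root, supported in $[-c_1,c_1]$. Let $m_0$ be its quantile function, and let $m_1=m_0+\epsilon n^{-1/2}$ with $\epsilon\le c_1$. Both functions lie in $\mathcal M(M,a)$.

The squared Hellinger distance between $\mu_{m_0}$ and $\mu_{m_1}$ is at most $C\epsilon^2/n$, and adding noise cannot increase it. For small $\epsilon$, the laws of the response samples are therefore within total variation distance $1/2$. Adjoining an independent covariate sample does not change this distance. The two hypotheses are $\epsilon n^{-1/2}$ apart in each of the three losses, so the two-point inequality applies. ∎

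### A.7. Proof of Corollary 4.3

Put $x_n=\sqrt n\,\sigma_n\rho(n\sigma_n)$. By Theorems 3.1, 4.1 and 4.2, the ratio of the risks has order $\min(1,x_n)$, up to an additive term that tends to zero.

If $\sigma_n\le n^{-3/4}$, then $x_n$ and $\sigma_n/\sigma_n^*$ are both $O(n^{-1/4})$. Otherwise $\log(e+n\sigma_n)\asymp\log n$, and direct substitution gives $x_n\asymp(\sigma_n/\sigma_n^*)^\gamma$. Here $\gamma$ equals $1$, $2\beta/(2\beta+1)$, $1/2$ and $1/2$ in the four rows of Table 1. ∎

## Appendix B. Proof of the lemmas

### B.1. Proof of Lemma A.2

Let $\hat G$ be the empirical distribution function of the uniform variables $F_X(X_i)$. For $u\in[0,1]$, put
$$\Gamma(u)=\sup_{v\in[0,1]}\big\{|v-u|-2|\hat G(v)-\hat G(u)|\big\}.$$
Suppose that $\Gamma(u)>x\ge0$. Then, for some integer $k\ge0$, a subinterval of $[0,1]$ with one endpoint at $u$ and length $x+2k/n$ contains at most $k$ sample points. The count $\nu$ in such an interval is binomial with mean $nx+2k$, so
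$$P(\nu\le k)\le2^kE2^{-\nu}\le(2/e)^ke^{-nx/2}.$$
Summing over $k$ and over the two sides of $u$ gives $P(\Gamma(u)>x)\le8e^{-nx/2}$. Hence $E\Gamma(u)\le16/n$.

Fix $t$. Let $u=\mu_X(m\le t)$, which is deterministic, and let $v=\mu_X(\hat m\le t)$. Almost surely, $\hat G(u)$ and $\hat G(v)$ are the values at $t$ of the empirical distribution functions of the $m(X_i)$ and of the $\hat z_i$. Moreover,
$$|v-u|\le2|\hat G(v)-\hat G(u)|+\Gamma(u).$$
Let $m^T$ be $m$ truncated to $[-T,T]$. Integrating over $t\in[-T,T]$ and using (A.2), we obtain
$$E\int|\hat m^T-m^T|\,d\mu_X\le2E\Delta+32T/n.$$
Finally, $\int|m^T-m|\,d\mu_X\le MT^{1-p}$, and $T=n^{1/p}$. ∎

### B.2. Proof of Lemma A.3

Let $\xi_0,\dots,\xi_k$ be i.i.d. with density $w$. The variables $v(\xi_i)/w(\xi_i)$ are centered, so
$$\|v\odot w^{\odot k}\|=E\Big|\frac1{k+1}\sum_{i=0}^k\frac{v(\xi_i)}{w(\xi_i)}\Big|\le\Big(\frac1{k+1}\int\frac{v^2}w\Big)^{1/2}.$$
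In general, write $g_i=\gamma w+(1-\gamma)\tilde g_i$ with $\tilde g_i$ a density. Expand the product and discard the factors $\tilde g_i$. This gives
$$\|v\odot g_1\odot\dots\odot g_k\|\le E\|v\odot w^{\odot\nu}\|,$$
where $\nu$ is binomial with parameters $k$ and $\gamma$. Jensen's inequality and (A.3) finish the proof. ∎

### B.3. Proof of Lemma A.4

For $t\in[0,1]$, put $g_i^t=g_i+td_i$ and $G_t=\bigodot_ig_i^t$. Then
$$\frac{d}{dt}G_t=\sum_id_i\odot\bigodot_{j\ne i}g_j^t.$$
Multiply by $w$, and write $w=g_i^t+(w-g_i^t)$ in the $i$-th term. This gives
$$w\odot\frac{d}{dt}G_t=\Big(\sum_id_i\Big)\odot G_t+\sum_id_i\odot(w-g_i^t)\odot\bigodot_{j\ne i}g_j^t.$$
Now multiply by $B\odot B'$ and take norms. The first term contributes at most $\|B\odot\sum_id_i\|$. The $i$-th summand contributes at most $\|B\odot d_i\|\,\|B'\odot(w-g_i^t)\|$. The last norm is convex in $t$, so it is largest at $t=0$ or $t=1$. Integrating over $t$ proves the lemma. ∎

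### B.4. Proof of Lemma A.5

(i) Let $g$ be the density proportional to $\min(f_j,f_{j+1})$. For $i\in\{j,j+1\}$ we have $g\le2f_i$, so
$$\int\frac{(f_i-g)^2}{f_i}=\int\frac{g^2}{f_i}-1\le1.$$
Lemma A.3, with $w=f_i$ and $\gamma=1$, gives $\|B\odot(f_i-g)\|\le(1+\nu_i)^{-1/2}$. By (A.3) and $b\le1$,
$$E(1+\nu_i)^{-1}\le C\langle j\rangle^q/(Nb).$$
The triangle inequality proves (i).

(ii) Suppose that $f\ge\gamma_0>0$ on $[y_0,y_0+3\kappa]$, with $\kappa\le1$, and take $b_0\le\kappa$. For $k\in\mathbb Z$, put
$$O_k=y_0+\kappa\,[k+1,k+2).$$
Let $w_k$ be the uniform density on $O_k\cup O_{k+1}$. Whenever $bj\in[\kappa k,\kappa(k+1))$, we have $f_j\ge2\kappa\gamma_0w_k$.

There are at least $\kappa/(2b)$ such indices $j$. The sum $\bar\nu_k$ of their counts $\nu_j$ is thus binomial, with success probability at least $c\sigma\langle k\rangle^{-q}$. By (A.3),
$$E(1+\bar\nu_k)^{-1}\le C\langle k\rangle^q/N.$$

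Put $V_k=\int_{-\infty}^{\sup O_k}v$ and
$$v_k=v\,1_{O_k}+\kappa^{-1}V_{k-1}1_{O_k}-\kappa^{-1}V_k1_{O_{k+1}}.$$
Each $v_k$ has integral zero and is supported in $O_k\cup O_{k+1}$.

Since $\int v=0$, the number $V_k$ also equals $-\int_{\sup O_k}^\infty v$. Cauchy–Schwarz on the appropriate half-line gives $|V_k|\le C\langle k\rangle^{1/2-\ell}\|\langle\cdot\rangle^\ell v\|_2$, and hence
$$\|v_k\|_2\le C\langle k\rangle^{1/2-\ell}\|\langle\cdot\rangle^\ell v\|_2.$$
In particular, $\sum_kv_k$ converges in $L_1$, and by telescoping its sum is $v$.

Lemma A.3, with $w=w_k$, gives $\|B\odot v_k\|\le C(1+\bar\nu_k)^{-1/2}\|v_k\|_2$. Therefore
$$E\|B\odot v\|\le CN^{-1/2}\|\langle\cdot\rangle^\ell v\|_2\sum_k\langle k\rangle^{(q+1)/2-\ell}.$$
The series converges because $(q+1)/2-\ell\le-3/2$. ∎
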